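\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OnePass}{\textsc{OnePassGirth}}
\newcommand{\Search}{\textsc{PrunedSearch}}

\title{Directed Girth Approximation from One Pass over $\sqrt{n}$ Random Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short, self-contained proof of the theorem of Chechik, Liu, Rotem, and Sidford that the girth of a directed graph with $n$ vertices, $m$ edges, and non-negative weights can be $3$-approximated in $\Ot(m\sqrt{n})$ time. Our algorithm always returns a $2$-approximation, the factor first reached by Chechik and Lifshitz, and runs in $O(m\sqrt{n}\log n)$ expected time for arbitrary non-negative real weights.

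Previous proofs transform the graph to bound its degrees and then shrink the search space of every vertex over $\Theta(\log n)$ rounds of sampling. We use a variant of the Chechik--Lifshitz pruning test and need neither step. The algorithm draws $\lceil\sqrt{n}\rceil$ random edges, and every vertex makes one deterministic greedy pass over their tails. The whole probabilistic analysis follows from the recurrence $p_i \le p_{i-1}-p_{i-1}^2/2$.
\end{abstract}

\section{Introduction}

The \emph{girth} $g$ of a weighted directed graph is the smallest total weight of a directed cycle. One shortest path computation from each vertex finds it in $\Ot(mn)$ time, and $O(mn)$ time is also achievable \cite{OS17}. Much faster algorithms are known if we accept an approximation. Pachocki, Roditty, Sidford, Tov, and Vassilevska Williams \cite{PRSTV18} obtained the factor $O(k\log n)$ in $\Ot(m^{1+1/k})$ time.

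The first constant factor with a polynomial saving over $mn$ at all densities is due to Chechik, Liu, Rotem, and Sidford. Their main theorem \cite[Theorem 1]{CLRS20} states that, for non-negative integer weights, an estimate in $[g,3g]$ can be computed with high probability in $\Ot(m\sqrt n)$ time. Within the same time bound, Dalirrooyfard and Vassilevska Williams \cite{DV20} lowered the factor to $2+\varepsilon$, and Chechik and Lifshitz \cite{CL21} lowered it to $2$.

These algorithms share a plan. They run full searches from about $\sqrt n$ random vertices, which we call \emph{landmarks}, and use the distances found to prune a search from every other vertex. Consulting all landmarks at every step would cost too much, so each vertex must select a few that prune almost everything. Making this selection, and proving that it works, is the difficult part. In this paper we show that the most naive selection suffices: go through the landmarks once, and keep each one that is not pruned by those already kept.

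\subsection{Our Results}

Throughout, $\Ot(\cdot)$ suppresses powers of $\log n$ only. In Section~\ref{sec:main} we prove the following.

\begin{theorem}[2-Multiplicative Girth Approximation]
\label{thm:main}
Let $G$ be a directed graph with $n$ vertices, $m$ edges, non-negative real edge weights, and girth $g$. There is a randomized algorithm that always returns a value $g'$ with $g\le g'\le 2g$ and runs in $O(m\sqrt n\log n)$ expected time. For every constant $c$, such a value can also be computed in $O(m\sqrt n\log^2 n)$ worst-case time with probability at least $1-n^{-c}$.
\end{theorem}

This contains \cite[Theorem 1]{CLRS20} in full, including a running time that does not depend on the size of the weights. The factor $2$ in $\Ot(m\sqrt n)$ time is already known from \cite{CL21}; our contribution is the simpler algorithm and proof. The only algorithmic tools we use are Dijkstra's algorithm and the computation of strongly connected components. We do not reprove the results of \cite{CLRS20} on spanners or on faster, coarser approximations.

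\subsection{Comparison to previous work}

The proof in \cite{CLRS20} tests a guess for the girth. It therefore needs a binary search and a reduction from \cite{PRSTV18} to control the range of the weights. It also needs a degree reduction, and it shows that each round of sampling makes progress by a Chernoff bound and a density count. The proof in \cite{DV20} builds on these tools and additionally splits each ball into distance layers.

The simplest earlier proof that we know, and the closest to ours, is that of Chechik and Lifshitz \cite{CL21}. Our account of it follows the presentations of their method in \cite[Sections 3 and 6]{HJVX24} and, most recently, in \cite[Section 3]{CL26}. There, a landmark $t$ eliminates a vertex $u$ from the search rooted at $v$ if
\begin{equation}
\label{eq:CL}
d(v,u)+d(u,t)\ \ge\ d(v,t)+\tfrac12\big(d(u,t)+d(t,u)\big).
\end{equation}
This test involves no guess, and of any two vertices one eliminates the other. We owe both this symmetry argument and the pruned Dijkstra search to that line of work. To select landmarks, the method uses $\Theta(\log n)$ rounds, each with a fresh sample. In each round, every root collects the sampled vertices that it has not eliminated and picks one of them at random. The analysis combines the probability that a round hits the surviving set with the progress made when it does. Degree reduction then turns a bound on surviving vertices into a bound on time.

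We make three changes.
\begin{enumerate}
\item \emph{One greedy pass replaces the rounds.} There is no schedule of sample sizes, no random choice made by a root, and no hitting argument or distinction between large and small surviving sets. One inequality (Lemma~\ref{lem:pass}) bounds both the number of landmarks kept and the part of the graph that survives.
\item \emph{Sampling edges replaces degree reduction.} That inequality holds for any distribution, so we apply it to the out-degree distribution and count surviving edges directly.
\item \emph{The test uses only distances into landmarks.} We replace the roundtrip distance in \eqref{eq:CL} by the length of a shortest cycle through $t$. One backward search per landmark then suffices.
\end{enumerate}

Some other ingredients are classical. The inequality $d(u,v)\ge d(u,t)-d(v,t)$ behind the test is the landmark bound of Goldberg and Harrelson \cite{GH05}. Counting pairs to find a vertex that dominates half of a tournament goes back at least to Erd\H{o}s \cite{Erd63}. Lemma~\ref{lem:pass} is in the spirit of the known sparsification of a graph by a prefix of the random greedy independent set algorithm \cite{BFS12}.

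\subsection{Overview of Approach}

Fix a root $v$, and call $d(v,u)+d(u,t)-d(v,t)$ the \emph{detour} of $u$ on the way to $t$. If $u$ and $v$ lie on a common shortest cycle, this detour is at most $g$, since we can go around the cycle before leaving for $t$. So if the detour is at least half the length of the shortest cycle through $t$, we may discard $u$: either $u$ is not needed, or $t$ already gives a $2$-approximation.

The detour of $u$ on the way to $t$ and the detour of $t$ on the way to $u$ add up to $d(u,t)+d(t,u)$. Hence one of the two vertices lets us discard the other. Now suppose that a fraction $x$ of the graph survives. The next random landmark is kept with probability $x$, and when it is kept it discards at least half of the survivors on average. The expected surviving fraction thus drops to at most $x-x^2/2$, and it is $O(1/i)$ after $i$ landmarks. With $\sqrt n$ landmarks, a root keeps $\sum_i O(1/i)=O(\log n)$ of them and is left with $O(m/\sqrt n)$ edges to search, in expectation.

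\section{Preliminaries}
\label{sec:prelim}

Let $G=(V,E)$ have weights $w\ge 0$, and write $\deg(u)$ for the out-degree of $u$. Additions and comparisons of weights take constant time. As usual, the input has no isolated vertices.

We assume that $G$ is strongly connected and that $n\ge2$, so $m\ge n$. For a general graph, compute the strongly connected components in linear time \cite{Tar72}, run the algorithm on each, and return the smallest answer. A one-vertex component is handled by reading its loops, if any, and an acyclic graph gets the answer $\infty$. Every cycle lies in one component, and the expected time bounds of the components add up to $O(m\sqrt n\log n)$.

We let $d(u,v)$ be the minimum length of a walk from $u$ to $v$ \emph{with at least one edge}. For $u\ne v$ this is the usual distance, while $d(t,t)$ is the length of a shortest cycle through $t$. In particular $g=\min_t d(t,t)$. All values of $d$ are finite, and concatenating walks gives $d(a,c)\le d(a,b)+d(b,c)$ for all $a,b,c$, distinct or not. For a given $t$, Dijkstra's algorithm on the reversed graph, followed by a look at the edges leaving $t$, computes $d(u,t)$ for all $u\in V$ in $O(m\log n)$ time.

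\section{An $\Ot(m\sqrt n)$ Time $2$-approximation to Girth}
\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The algorithm is built on the following test.

\begin{definition}[Elimination]
For a root $v$ and vertices $t,u\in V$, we say that $t$ \emph{eliminates} $u$ if
\[
d(v,u)+d(u,t)\ \ge\ d(v,t)+\tfrac12\, d(t,t).
\]
\end{definition}

The procedure \OnePass{} (Algorithm~\ref{alg:main}) draws the landmarks and computes the distances into them. For each root $v$ it then builds a list $L$ in one pass. Whether one landmark eliminates another depends only on distances into landmarks, so it can be decided in constant time. Finally, \Search{} (Algorithm~\ref{alg:search}) looks for a way back to $v$. It is Dijkstra's algorithm, except that it does not continue from a vertex that $L$ eliminates. Since $d(v,u)$ is unknown, the search uses the label $\delta(u)$ in its place.

\begin{algorithm}[ht]
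\caption{$\OnePass(G)$, returns a value between $g$ and $2g$.}
\label{alg:main}
\begin{algorithmic}[1]
\State Draw $s=\lceil\sqrt n\rceil$ edges independently and uniformly at random. Let $t_1,\dots,t_s$ be their tails.
\State Compute $d(u,t_i)$ for all $u\in V$ and all $i$, and set $g'\gets\min_i d(t_i,t_i)$. \label{line:full}
\For{each root $v\in V$}
  \State $L\gets\emptyset$
  \For{$i=1,\dots,s$}
    \State \textbf{if} no vertex of $L$ eliminates $t_i$ \textbf{then} add $t_i$ to $L$.
  \EndFor
  \State $g'\gets\min\{g',\ \Search(v,L)\}$
\EndFor
\State \Return $g'$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Search(v,L)$, returns $\infty$ or the length of a closed walk through $v$. All labels, including $\delta(v)$, start at $\infty$.}
\label{alg:search}
\begin{algorithmic}[1]
\State For each edge $(v,b)$, set $\delta(b)\gets\min\{\delta(b),\,w(v,b)\}$. \label{line:start}
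\While{some vertex with a finite label has not been extracted}
  \State Extract such a vertex $u$ with the smallest label.
  \If{$\delta(u)+d(u,t)<d(v,t)+\frac12 d(t,t)$ for all $t\in L$} \label{line:test}
    \State For each edge $(u,b)$, set $\delta(b)\gets\min\{\delta(b),\,\delta(u)+w(u,b)\}$. \label{line:relax}
  \EndIf
\EndWhile
\State \Return $\delta(v)$
\end{algorithmic}
\end{algorithm}

Every finite label $\delta(u)$ is the length of a walk from $v$ to $u$ with at least one edge, so $\delta(u)\ge d(v,u)$. Because weights are non-negative, vertices are extracted in non-decreasing order of label, and a label does not change after its vertex is extracted.

We begin with correctness, which does not depend on the random choices.

\begin{lemma}
\label{lem:correct}
Every execution of $\OnePass(G)$ returns a value $g'$ with $g\le g'\le 2g$.
\end{lemma}

\begin{proof}
The value $g'$ is the length of a closed walk with at least one edge, so $g'\ge g$. If some landmark has $d(t_i,t_i)\le 2g$, then $g'\le 2g$ by Line~\ref{line:full} of Algorithm~\ref{alg:main}. Assume therefore that $d(t,t)>2g$ for every landmark $t$.

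Let $v=u_0,u_1,\dots,u_k=v$ be a shortest cycle, and let $\ell_j$ be the length of its first $j$ edges. We show by induction that the search rooted at $v$ ends with $\delta(u_j)\le\ell_j$ for $1\le j\le k$. Line~\ref{line:start} of Algorithm~\ref{alg:search} gives the case $j=1$. Suppose the claim holds for some $j<k$, so that $u_j$ is extracted with a label at most $\ell_j$. The rest of the cycle leads from $u_j$ to $v$ and has length $g-\ell_j$. Hence, for every $t\in L$,
\[
\delta(u_j)+d(u_j,t)\ \le\ \ell_j+(g-\ell_j)+d(v,t)\ <\ d(v,t)+\tfrac12\, d(t,t).
\]
Thus $u_j$ passes the test in Line~\ref{line:test}, and Line~\ref{line:relax} ensures $\delta(u_{j+1})\le\ell_{j+1}$. For $j=k$ the claim reads $\delta(v)\le g$, so $g'=g$.
\end{proof}

We turn to the running time. It rests on one property of the test.

\begin{lemma}
\label{lem:pair}
For every root and all $t,u\in V$, possibly equal, $t$ eliminates $u$ or $u$ eliminates $t$.
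\end{lemma}

\begin{proof}
Otherwise, with $v$ the root,
\[
d(v,u)+d(u,t)<d(v,t)+\tfrac12\, d(t,t)
\quad\text{and}\quad
d(v,t)+d(t,u)<d(v,u)+\tfrac12\, d(u,u).
\]
Adding these gives $d(u,t)+d(t,u)<\frac12\big(d(t,t)+d(u,u)\big)$. But by the triangle inequality, the left side is at least $d(t,t)$ and at least $d(u,u)$.
\end{proof}

Fix a root $v$. The landmarks are independent samples from the distribution $\mu(u)=\deg(u)/m$, and exactly $m\,\mu(A)$ edges have their tail in a given set $A$. Let $A_i$ be the set of vertices that no member of $L$ eliminates after $t_1,\dots,t_i$ have been considered. Then $A_0=V$, and the sets evolve by the following rule:
\begin{equation}
\label{eq:rule}
A_i=
\begin{cases}
\{u\in A_{i-1} : t_i \text{ does not eliminate } u\} & \text{if } t_i\in A_{i-1},\\
A_{i-1} & \text{otherwise.}
\end{cases}
\end{equation}
The first case occurs exactly when $t_i$ is added to $L$. The algorithm never computes these sets.

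\begin{lemma}
\label{lem:pass}
If the process \eqref{eq:rule} is started from any fixed set $A_0\subseteq V$, then $\E[\mu(A_i)]\le \frac{2}{i+2}$ for all $i\ge0$.
\end{lemma}

\begin{proof}
Given $A_{i-1}=A$, the expected measure removed in step $i$ is
\[
\sum_{\substack{t,u\in A\\ t\text{ eliminates }u}}\mu(t)\mu(u)\ \ge\ \tfrac12\,\mu(A)^2,
\]
because by Lemma~\ref{lem:pair} the pairs in the sum, together with their reversals, cover $A\times A$. Put $p_i=\E[\mu(A_i)]$. Taking expectations and using $\E[X^2]\ge\E[X]^2$, we get
\[
p_i\ \le\ p_{i-1}-\tfrac12\,p_{i-1}^2 .
\]
We have $p_0\le1$, and $x-x^2/2$ is increasing on $[0,1]$. So, by induction,
$p_i\le\frac{2}{i+1}-\frac{2}{(i+1)^2}=\frac{2i}{(i+1)^2}\le\frac{2}{i+2}$.
\end{proof}

\begin{lemma}
\label{lem:time}
$\OnePass(G)$ runs in $O(m\sqrt n\log n)$ expected time.
\end{lemma}

\begin{proof}
The searches into the landmarks take $O(sm\log n)$ time. Now fix a root $v$, and let $L$ be its final list. Building $L$ takes $O(s|L|)$ time. A vertex $u$ that passes the test in Line~\ref{line:test} of Algorithm~\ref{alg:search} belongs to $A_s$, since $\delta(u)\ge d(v,u)$. The search therefore relaxes at most $\deg(v)+m\,\mu(A_s)$ edges, and it extracts at most that many vertices. We use a binary heap and one shared array of labels, in which only the touched entries are reset after a search. The total time spent on $v$ is then
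\begin{equation}
\label{eq:cost}
O\Big(\big(s+\deg(v)+m\,\mu(A_s)\big)\cdot\big(|L|+\log n\big)\Big).
\end{equation}

Lemma~\ref{lem:pass} gives $\E[\mu(A_s)]\le\frac2{s+2}$. It also shows that $t_i$ is added to $L$ with probability $\E[\mu(A_{i-1})]\le\frac{2}{i+1}$, so $\E|L|=O(\log n)$. For the product of the two, condition on $t_1,\dots,t_i$. This determines whether $t_i$ was added, and Lemma~\ref{lem:pass}, started from $A_i$, bounds the conditional expectation of $\mu(A_s)$ by $\frac{2}{s-i+2}$. Hence
\[
\E\big[|L|\,\mu(A_s)\big]\ \le\ \sum_{i=1}^{s}\frac{2}{i+1}\cdot\frac{2}{s-i+2}
\ =\ \frac{8}{s+3}\sum_{i=1}^{s}\frac1{i+1}\ =\ O\Big(\frac{\log n}{s}\Big).
\]
So \eqref{eq:cost} has expectation $O\big((s+\deg(v)+m/s)\log n\big)$. Summing over all roots gives $O\big((ns+m+nm/s)\log n\big)$. The lemma follows from $s=\lceil\sqrt n\rceil$ and $m\ge n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
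Lemmas~\ref{lem:correct} and~\ref{lem:time}, applied to each strongly connected component as in Section~\ref{sec:prelim}, give the first statement. For the second, let $T=O(m\sqrt n\log n)$ bound the expected time on the whole input. Make $\lceil c\log_2 n\rceil$ independent runs, stopping each after $2T$ steps. By Markov's inequality each run finishes with probability at least $1/2$, so some run finishes with probability at least $1-n^{-c}$. Any run that finishes returns a correct answer.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that a single greedy pass over $\lceil\sqrt n\rceil$ random landmarks is enough to $2$-approximate the directed girth in $\Ot(m\sqrt n)$ time, with no bound on degrees and no rounds of sampling.

Randomness enters only through the choice of the landmarks, and the answer is correct for every choice. It is natural to ask whether a sequence that makes the algorithm fast can be found deterministically in the same time. A second question concerns faster algorithms. Harbuzova, Jin, Vassilevska Williams, and Xu \cite{HJVX24} obtain the factor $4$ in $\Ot(mn^{1/3})$ time by a considerably more involved use of elimination. It would be interesting to know whether that result has a proof as short as the one above. Such a proof might also help with the question, raised in \cite{CLRS20}, of an $O(k)$-approximation in $\Ot(mn^{1/k})$ time.

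\end{document}
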